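\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lor}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\textbf{On Complete Absorption and Global Dynamics\\ in Wheeler-Feynman Electromagnetism}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wheeler-Feynman electrodynamics explains radiation damping by means of a hypothesis, the absorber condition, which says that the retarded and the advanced fields of all charges have the same sum. We derive this condition from the equations of motion for infinitely many point charges in three dimensions which are harmonically bound to fixed neutralizing cores. The cores need not form a lattice, there is no friction, and the relativistic equations are not linearized. For weak coupling and small amplitudes we show that in a medium of infinite optical depth every solution of bounded energy fulfills the absorber condition exactly. The Wheeler-Feynman equations, the retarded Lorentz-Dirac equations and Dirac's field theory then have the same solutions. At finite optical depth this equivalence fails. We also prove that global solutions exist for all small square summable Newtonian Cauchy data, and that a small radiation field between the atoms can be prescribed in addition.
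\end{abstract}

\tableofcontents

\section{Introduction}

In Wheeler-Feynman electrodynamics (WF) a point charge is driven by the mean of the retarded and advanced Li\'enard-Wiechert fields $F_k^-$, $F_k^+$ of the other charges \cite{WF45,WF49}. Since no charge acts on itself, there is no infinite self-energy. On the other hand, the equations display neither retardation nor radiation damping. Wheeler and Feynman recover both from the identity
\begin{equation}\label{eq:split}
\sum_{k\neq j}\tfrac12(F_k^-+F_k^+)=\sum_{k\neq j}F_k^-+\tfrac12(F_j^--F_j^+)-\tfrac12\sum_k(F_k^--F_k^+).
\end{equation}
The first term on the right is the retarded interaction. The second is Dirac's radiation reaction \cite{Dirac}. The Lorentz-Dirac equations therefore follow if
\begin{equation}\label{eq:absorber}
\sum_k(F_k^--F_k^+)=0.
\end{equation}
This is the \emph{absorber condition}.

One is not free to postulate (\ref{eq:absorber}), because it is a statement about the solutions of the equations of motion. Wheeler and Feynman supported it by computations in which the surrounding matter is represented by a refractive index, or is assumed to absorb. Bauer, Deckert and D\"urr \cite{BDD} take this explanation of radiation damping as their motivation, stress that even the existence of WF solutions is open, and construct solutions for finitely many rigid charges on finite time intervals. In later work with Hinrichs \cite{BDDH14} they call the exact absorber condition questionable, and note that the refractive index and the absorption coefficient enter the argument from outside. Two questions thus lie at the base of the theory. \emph{Does an infinite medium of point charges have WF solutions?} \emph{Do the equations of motion force these solutions to fulfill (\ref{eq:absorber})?}

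We answer both in the affirmative for the classical model of a dielectric, in the regime of weak coupling, small amplitudes and finite total energy. The mechanism is that of Olbers' paradox. A wave that reaches null infinity has amplitude of order $1/|x|$ on a light-cone, and it gives an atom at $x_j$ an energy of order $|x_j|^{-2}$. The energy on a light-cone is at most the total energy. If $\sum_j|x_j|^{-2}$ diverges in all directions, there can be no such wave. The obstacle to making this a proof is that the renormalized energy of point charges is not positive. Our main tool is an inequality which restores positivity after averaging in time, uniformly in the number of charges and up to the light-cone.

The related literature is as follows. For finitely many point charges the known global WF solutions include the circular orbits of Schild \cite{Schild} and motions of two charges on a line \cite{Driver,Bauer,BDDH17}; see also \cite{DH}. The results closest to ours are due to Carati, Galgani and their collaborators. They proved (\ref{eq:absorber}) for superpositions of normal modes of infinite periodic arrays in the linear dipole approximation \cite{CG03,MCG,LSCG}, and they trace this cancellation back to Oseen. For general media, \cite{CG14} obtains (\ref{eq:absorber}) from an assumed decorrelation property of the current. Divergence of the optical depth is the heuristic criterion for absorption used in cosmology \cite{Hogarth,HN,Davies}. Renormalized energies of point charges are studied in \cite{Marino} and, in the dipole approximation, in \cite{NP}. Non-runaway solutions for one charge were obtained by a fixed point argument in \cite{HS}. We know of no earlier derivation of (\ref{eq:absorber}) from the non-linear equations of motion, and of no earlier global existence theorem for the Cauchy problem of infinitely many WF charges. Among our tools, the energy on hyperboloids comes from \cite{Klainerman}, the plane wave representation from \cite{LP}, and the idea of holding the charges at rest outside a finite time interval from \cite{BDD}.

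\section{Setup and Results}\label{sec:results}

The speed of light is one. A \emph{medium} is a finite or countable set of sites $x_j\in\R^3$ whose mutual distances are bounded below. We choose the unit of length so that they are at least $10$. The atom at $x_j$ consists of a fixed core of charge $-e$ and a point particle of charge $e$ and mass $m_0$ at $q_j(t)=x_j+\xi_j(t)$. We write
\[
v_j=\dot\xi_j,\qquad a_j=\ddot\xi_j,\qquad \gamma_j=(1-|v_j|^2)^{-1/2},\qquad p_j=\gamma_jv_j,\qquad \eps=e^2/m_0 .
\]
A core acts on its own particle by the force $-m_0\omega^2\xi_j$, where $\omega>0$, and on all others by its Coulomb field. As long as $|\xi_j|<(\eps/\omega^2)^{1/3}$, this is exactly the force of a uniformly charged ball of that radius, i.e.\ Thomson's atom.

Fields are pairs $F=(E,B)$ and are divided by $e$. The $j$th atom has the charge density $\rho_j=\delta(\cdot-q_j)-\delta(\cdot-x_j)$ and the current $J_j=v_j\delta(\cdot-q_j)$. Its advanced $(+)$ and retarded $(-)$ fields are
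\begin{equation}\label{eq:G}
G_j^\pm=G^\pm[\xi_j]:=\frac{\delta(|x|\pm t)}{|x|}*\big(-\nabla\rho_j-\partial_tJ_j,\ \nabla\wedge J_j\big).
\end{equation}
We set
\[
G_j:=\tfrac12(G_j^-+G_j^+),\qquad D_j:=\tfrac12(G_j^--G_j^+),\qquad \Lor_j[F]:=(E+v_j\wedge B)(t,q_j(t)).
\]
We allow an external force $f=(f_j)\in L^2(\R;\ell^2)$ of compact support in time. The WF equations and the Lorentz-Dirac equations are, respectively,
\begin{align}
\dot p_j+\omega^2\xi_j&=f_j+\eps\sum_{k\neq j}\Lor_j[G_k],\label{eq:WF}\\
\dot p_j+\omega^2\xi_j&=f_j+\eps\sum_{k\neq j}\Lor_j[G_k^-]+\eps\Lor_j[D_j].\label{eq:LD}
\end{align}
For a smooth world line Dirac's formula \cite{Dirac} reads
\begin{equation}\label{eq:dirac}
\Lor_j[D_j]=\frac23\Big(\frac{d}{dt}(\gamma_j\dot p_j)-\gamma_j^2\big(|\dot p_j|^2-(v_j\cdot\dot p_j)^2\big)v_j\Big).
\end{equation}
Both systems are special cases of Dirac's field theory. There $F$ is \emph{any} solution of the Maxwell equations with sources $\sum_j\rho_j$, $\sum_jJ_j$, and
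\begin{equation}\label{eq:D}
\dot p_j+\omega^2\xi_j=f_j+\eps\Lor_j[H_j],\qquad H_j:=F-G_j .
\end{equation}
The WF equations are the case $F=\sum_kG_k$, and the Lorentz-Dirac equations are the case $F=\sum_kG_k^-$.

To measure the energy we remove the Coulomb singularities. Let $K(v,y)$ be the field, at relative position $y$, of a unit charge with constant velocity $v$. It is smooth for $|v|<1$, $y\neq0$, and homogeneous of degree $-2$ in $y$. Put $\cC_j(t,x):=K(v_j,x-q_j)-K(0,x-x_j)$ and
\[
\cE(t):=\Big\|F(t)-\sum_j1_{B_1(x_j)}\cC_j(t)\Big\|_{L^2(\R^3)}^2+\sum_j\big(|\xi_j|^2+|v_j|^2+|a_j|^2\big)(t).
\]
From now on $\eta>0$ is a small absolute constant which is fixed in the proof of Theorem \ref{thm:energy}.

\begin{definition}[Configurations and Solutions]\label{def:sol}
A trajectory $\xi\in H^2_{loc}(\R;\R^3)$ is admissible if $|\xi|,|\dot\xi|\le\eta$ and $\|\ddot\xi\|_{L^2(s,s+1)}\le1$ for all $s$. A configuration consists of admissible trajectories $\xi_j$ and a field $F\in L^1_{loc}(\R^4;\R^6)$ which solves the Maxwell equations with their sources, such that
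\[
\cE^*:=\sup_{s\in\R}\int_s^{s+1}\cE(t)\,dt<\infty .
\]
A Dirac solution is a configuration which fulfills (\ref{eq:D}) in the sense of distributions.
\end{definition}

The field $H_j$ is source-free and locally square integrable near $x_j$. By Lemma \ref{lem:trace} it has a well-defined restriction to the world line, which agrees with its point-wise values where $H_j$ is continuous. This gives (\ref{eq:D}) its meaning. The total energy $\cE^*$ need not be small.

\begin{definition}[Opaque and Transparent Media]\label{def:opaque}
A medium is opaque if there is a function $d:[0,\infty)\to[1,\infty)$ with Lipschitz constant at most $1/10$ such that every ball $B_{d(|x|)}(x)$ contains a site and the optical depth
\[
\cO(R):=\int_0^R\frac{du}{d(u)^3}
\]
tends to infinity with $R$. A medium is transparent if $\sum_j(1+|x_j|^2)^{-1}<\infty$.
\end{definition}

Every medium without arbitrarily large holes is opaque, with constant $d$, however dilute or disordered it is. If the sites are spread evenly with a density of order $|x|^{-b}$, the medium is opaque for $0\le b\le1$ and transparent for $b>1$.

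\emph{In all results we assume $0<\eps\le\eps_0$, where $\eps_0>0$ depends only on $\omega$.} The series of fields need not converge absolutely, so an order of summation has to be specified. We sum over balls $|x_j|\le R$ and, if the medium thins out, average over $R\le L$ with respect to the optical depth. This amounts to the factors
\[
c_j(L):=\big(1-\cO(|x_j|)/\cO(L)\big)_+\ \xrightarrow[L\to\infty]{}\ 1 .
\]
Our main result is:

\begin{theorem}[Complete Absorption]\label{thm:absorption}
In an opaque medium every Dirac solution fulfills
\begin{equation}\label{eq:main}
\sum_jG_j^-=F=\sum_jG_j^+ .
\end{equation}
Precisely, as $L\to\infty$,
\[
\sum_jc_j(L)G_j^\pm\to F,\qquad \sum_{k\neq j}c_k(L)\Lor_j[G_k^\pm]\to\Lor_j[F-G_j^\pm]
\]
in the sense of distributions on $\R^4$ and on $\R$, respectively. If $d$ is constant, the ordinary partial sums over $|x_k|\le R$ converge to the same limits.
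\end{theorem}

Hence the absorber condition holds, and the world lines solve both (\ref{eq:WF}) and (\ref{eq:LD}). Conversely, admissible world lines which solve (\ref{eq:WF}) or (\ref{eq:LD}), and whose total field has bounded energy, form a Dirac solution. In this class the three theories are therefore the same. No energy is dissipated in the model. The medium absorbs in the sense that it makes all energy fall behind every light-cone.

The next two theorems provide solutions. The first treats the situation of \cite{WF45}, in which a medium at rest is disturbed by an external force. The constants $\delta_0>0$ and $C_\eps$ depend on $\eps$ and $\omega$, but not on the medium.

\begin{theorem}[Response to an External Force]\label{thm:forced}
Let $f\in C_c^\infty((0,1);\ell^2)$ with $\delta:=\|f\|_{L^2(\R;\ell^2)}\le\delta_0$. In every medium there is a Dirac solution with smooth world lines, $F=\sum_jG_j^-$, and
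\[
\int_s^{s+1}\cE(t)\,dt\le C_\eps\delta^2\min(1,e^s)\qquad\text{for all }s\in\R .
\]
If the medium is opaque, it solves the WF equations (\ref{eq:WF}) for all times.
\end{theorem}

Along this WF solution each charge feels exactly the retarded fields of the others and the damping force (\ref{eq:dirac}). Time reversal gives a WF solution in which the medium comes to rest in the far future instead.

\begin{theorem}[Global Existence for Newtonian Cauchy Data]\label{thm:cauchy}
Let $f=0$. Let $\xi^0,v^0\in\ell^2$, and let $\Psi$ solve the source-free Maxwell equations on $\R^4$, with
\[
\delta:=\|\xi^0\|_{\ell^2}+\|v^0\|_{\ell^2}+\|\Psi(0)\|_{H^2(\R^3)}\le\delta_0 .
\]
In every medium there is a Dirac solution with $\xi_j\in C^2(\R)\cap C^3(\R\setminus\{0\})$ and $\cE^*\le C_\eps\delta^2$ such that
\begin{enumerate}[(i)]
\item $\xi_j(0)=\xi_j^0$ and $v_j(0)=v_j^0$ for all $j$,
\item $F(t,x)=\Psi(t,x)$ whenever $|x-x_j|\ge|t|+2$ for all $j$.
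\end{enumerate}
If the medium is opaque, it solves the WF equations (\ref{eq:WF}) for all times.
\end{theorem}

By (\ref{eq:main}) the field in (ii) is a functional of the world lines. The radiative degrees of freedom, which WF removes, thus return as degrees of freedom of the absorber. This bears on the question raised in \cite{BDD} of which data characterize a solution. We call a solution \emph{smooth} if every $\xi_j$ is smooth and every $H_j$ is smooth on $\R\times B_1(x_j)$. The solutions of Theorem \ref{thm:forced} are of this kind.

\begin{corollary}[Data that Determine a Solution]\label{cor:data}
Let the medium be opaque.
\begin{enumerate}[(i)]
\item Newtonian Cauchy data with $\|\xi^0\|_{\ell^2}+\|v^0\|_{\ell^2}<\delta_0$ are shared by a family of distinct global WF solutions indexed by a ball in an infinite-dimensional space.
\item Two smooth WF solutions with the same $f$ coincide if their world lines agree for $t\le t_0$.
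\end{enumerate}
\end{corollary}

Finally, the assumption on the optical depth cannot be dropped.

\begin{theorem}[Transparent Media]\label{thm:transparent}
In a transparent medium the series $\sum_jG_j^\pm$ of every Dirac solution converge absolutely on each test function. There is a Dirac solution with $f=0$ whose field differs from each of $\sum_jG_j^-$, $\sum_jG_j^+$ and $\sum_jG_j$.
\end{theorem}

\begin{remark}
The results concern bound charges with immobile cores and finite total excitation energy. They do not cover a plasma or a medium at positive temperature. We do not claim uniqueness in Theorems \ref{thm:forced} and \ref{thm:cauchy}.
\end{remark}

\section{Preliminaries}

\paragraph{Notation.} We write $B_R=B_R(0)$, $\jb x=(1+|x|^2)^{1/2}$ and $\square=\partial_t^2-\triangle$. The sign $\iint$ denotes integration over space-time, and for sequences $|\cdot|$ is the $\ell^2$ norm. For $n\in\R^3$ let $M(n)$ be the symmetric matrix
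\[
M(n)(E,B):=(-n\wedge B,\ n\wedge E),\qquad\text{and put}\quad \cM:=\partial_t+M(\nabla).
\]
The Maxwell equations are $\cM F=(-4\pi J,0)$, $\nabla\cdot E=4\pi\rho$, $\nabla\cdot B=0$. A field is \emph{free} in a region if it solves them there with $\rho=0$, $J=0$. Its components then solve the wave equation. If $U,\cM U\in L^2_{loc}$ and $w\in C_c^\infty$, mollification gives Poynting's identity
\begin{equation}\label{eq:poynting}
-\iint U\cdot\big(\partial_tw+M(\nabla w)\big)U=2\iint w\,U\cdot\cM U .
\end{equation}
Time reversal, i.e.\ passing to $\xi(-t)$, $f(-t)$ and $(E,-B)(-t)$, maps Dirac solutions to Dirac solutions and exchanges $G^+$ and $G^-$.

In this section we consider one atom at the origin with an admissible trajectory, and we drop its index. Fix $\kappa\in C_c^\infty(B_1;[0,1])$ with $\kappa=1$ on $B_{1/2}$. For $0<r\le1/16$ put $\chi:=\kappa(\cdot/r)$. We assume that $\eta$ is small depending on $r$, in particular $\eta\le r/4$. Constants $c,C>0$ are independent of $r$, while $C_r$ may depend on it. We write $I_k=(s-k,s+k)$, and no constant depends on $s$.

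\subsection{The Fields of One Atom}

Let $t^\pm=t\pm|x-\xi(t^\pm)|$ be the advanced and retarded times. If $|v|\le1/2$, then $1/3\le dt^\pm/dt\le3$ along any curve $x(t)$ of speed at most $1/2$. We use without comment that $L^2$ norms in $t$ and in $t^\pm$ are therefore comparable.

\begin{lemma}[Li\'enard-Wiechert Estimates]\label{lem:LW}\mbox{}
\begin{enumerate}[(i)]
\item For $|x|\ge2\eta$ one has
\[
|G^\pm(t,x)|\le C\Big(\frac{|\xi|}{|x|^3}+\frac{|v|}{|x|^2}+\frac{|a|}{|x|}\Big)(t^\pm).
\]
For this only $|\xi|\le\eta$ and $|v|\le1/2$ are needed.
\item For $\eta\le\varrho\le1$ one has $\|G^\pm-\cC\|_{L^2(I_1\times B_\varrho)}\le C\varrho^{1/2}\|a\|_{L^2(I_4)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Li\'enard-Wiechert field is the field of the tangent uniform motion plus an acceleration term. Thus
\[
G^\pm(t,x)=K\big(v(t^\pm),\,x-\xi(t^\pm)-(t-t^\pm)v(t^\pm)\big)-K(0,x)+O\Big(\frac{|a(t^\pm)|}{|x-\xi(t^\pm)|}\Big),
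\]
and (i) follows from the mean value theorem. For (ii) put $y=x-\xi(t)$, so that $|y|/2\le|t-t^\pm|\le2|y|$. Let $A=\int_{|u-t|\le2|y|}|a(u)|\,du$. The arguments of the first $K$ differ from $v(t)$ and $y$ by at most $\min(A,2\eta)$ and $2|y|\min(A,2\eta)$. Hence
\[
|G^\pm-\cC|(t,\xi(t)+y)\le C|y|^{-2}A+C|y|^{-1}|a(t^\pm)| .
\]
For fixed $y$ the $L^2(I_1)$ norm of this is at most $C|y|^{-1}\|a\|_{L^2(I_4)}$. Square and integrate over $|y|\le\varrho+\eta$.
\end{proof}

For $\theta\in S^2$ we use $u=t-\theta\cdot\xi(t)$ as a parameter on the world line and define
\[
Y_\theta(u):=\frac{v-\theta}{1-\theta\cdot v}+\theta=\frac{v-\theta(\theta\cdot v)}{1-\theta\cdot v}.
\]

\begin{lemma}[Dirac's Radiation Field]\label{lem:D}
The free field $D$ is given by
\begin{equation}\label{eq:planewave}
D(t,x)=\frac1{4\pi}\int_{S^2}\big(Y_\theta'',\ \theta\wedge Y_\theta''\big)(t-\theta\cdot x)\,d\theta .
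\end{equation}
Suppose that on an open interval $\xi$ is $C^2$ with a bounded, piecewise continuous third derivative. Then $D$ is bounded near each point of this part of the world line. At the points where $\dddot\xi$ is continuous, $D$ is continuous and (\ref{eq:dirac}) holds.
\end{lemma}

\begin{proof}
Insert
\[
\frac{\delta(|x|-t)-\delta(|x|+t)}{2|x|}=-\frac1{4\pi}\int_{S^2}\delta'(t-\theta\cdot x)\,d\theta
\]
into (\ref{eq:G}) and substitute $u$ for the time along the world line. This gives (\ref{eq:planewave}). Now $Y_\theta''$ is a smooth function of $\theta,v,a,\dot a$, which gives boundedness and continuity. At $x=\xi(t)$ this function is evaluated at the time $t$ for every $\theta$. So $D(t,\xi(t))$ depends only on $v(t),a(t),\dot a(t)$, and (\ref{eq:dirac}) carries over from smooth world lines.
\end{proof}

\subsection{Free Waves near a World Line}

Let $|y|\le1/8$, and let $h\in H^1(\R)$ have compact support. The retarded solution of $\square U=4\pi h(t)\delta(x-y-\xi(t))$ is
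\[
U(t,x)=\frac{h(t-|z|)}{|z|-z\cdot v(t^-)},\qquad z=x-y-\xi(t^-),\quad t^-=t-|z| .
\]
If $\phi$ is a smooth solution of $\square\phi=0$ on $\R\times B_1$, then testing $\square(\kappa U)$ with $\phi$ gives
\begin{equation}\label{eq:trace}
\int h(t)\,\phi(t,y+\xi(t))\,dt=\frac1{4\pi}\iint\phi\,\big(2\nabla\kappa\cdot\nabla U+U\triangle\kappa\big).
\end{equation}
For solutions $\phi\in L^2_{loc}$ we \emph{define} the left-hand side by the right-hand side. For a vector-valued $h\in H^1$ this also defines $\int h\cdot\Lor[H]\,dt=\int(h\cdot E+(h\wedge v)\cdot B)\,dt$, where $H=(E,B)$ is free. In particular (\ref{eq:D}) may be tested with compactly supported $H^1$ functions.

\begin{lemma}[Restriction to World Lines]\label{lem:trace}
Let $\square\phi=0$, $\|\phi\|:=\|\phi\|_{L^2(I_3\times B_1)}<\infty$, and let $h$ be supported in $I_1$. Then:
\begin{enumerate}[(i)]
\item $|\int h\,\phi(t,y+\xi)\,dt|\le C\|h\|_{H^1}\|\phi\|$.
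\item $|\int h\,\phi(t,y+\xi)\,dt-\int h\,\phi(t,y)\,dt|\le C\|h\|_{C^2}\|\xi\|_{H^2(I_2)}\|\phi\|$.
\item If $\phi$ is bounded near the part of the curve over $\operatorname{supp}h$ and continuous at almost all of its points, then (\ref{eq:trace}) is the ordinary integral.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrand on the right of (\ref{eq:trace}) is supported in $I_3\times(B_1\setminus B_{1/2})$, where $|z|\ge1/4$. There $|U|+|\nabla U|\le C(|h|+|\dot h|+|h||a|)(t^-)$. Since $\|ha\|_{L^2}\le C\|h\|_\infty$, we get (i). For (ii) note that $U$ is a $C^2$ function of $t,x,\xi(t^-),v(t^-)$ with norm at most $C\|h\|_{C^2}$. Setting the last two arguments to zero gives the function $U$ of the static curve. The difference and its gradient are thus bounded by $C\|h\|_{C^2}(|\xi|+|v|+|a|)(t^-)$, and they vanish unless $t^-\in I_2$. For (iii) mollify $\phi$ and use dominated convergence.
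\end{proof}

The field $G$ is not square integrable. Nevertheless its pairing with a free wave is controlled by the $L^2$ norm of the wave, and the acceleration enters with a small coefficient.

\begin{lemma}[Overlap with the Near Field]\label{lem:overlap}
Let $\phi$ be smooth with $\square\phi=0$ on $\R\times B_1$. Let $\psi(t,x)$ have its time support in $I_1$ and $\|\psi\|_{C^2(\R\times B_1)}\le1$. Then
\[
\Big|\iint\psi\chi\,G\,\phi\Big|\le\big(Cr^{1/2}\|a\|_{L^2(I_4)}+C_r\|\xi\|_{H^1(I_4)}\big)\|\phi\|_{L^2(I_3\times B_1)} .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:LW}(ii) we may replace $G$ by $\cC$. The integral then equals
\[
\int_{|y|\le2r}\Big[\int h_y(t)\,\phi(t,y+\xi)\,dt-\int h^0_y(t)\,\phi(t,y)\,dt\Big]dy ,
\]
where $h_y=(\psi\chi)(t,y+\xi)K(v,y)$ and $h_y^0=(\psi\chi)(t,y)K(0,y)$. As functions of $t$,
\[
\|h_y-h_y^0\|_{H^1}\le|y|^{-2}\big(C\|a\|_{L^2(I_1)}+C_r\|\xi\|_{H^1(I_1)}\big),\qquad\|h_y^0\|_{C^2}\le C|y|^{-2}.
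\]
Apply Lemma \ref{lem:trace}(i) to $h_y-h_y^0$ and Lemma \ref{lem:trace}(ii) to $h_y^0$, and use $\int_{|y|\le2r}|y|^{-2}dy=8\pi r$.
\end{proof}

\subsection{Radiated Energy}

On a light-cone the energy controls only some components of the field. The next lemma is a lower bound of Larmor type which needs only one of them.

\begin{lemma}[One Component Controls the Acceleration]\label{lem:larmor}
Let $F=(E,B)$ solve the Maxwell equations on $\R\times B_1$ with the sources of the atom. For every unit vector $\nu$,
\[
\|a\|_{L^2(I_1)}\le C\|\nu\cdot E\|_{L^2(I_3\times(B_1\setminus B_{1/2}))}.
\]
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(I_2\times S^2)$ put $\phi(t,x)=\int_{S^2}g(t-\theta\cdot x,\theta)\,d\theta$. This solves the wave equation, and $\kappa\phi$ is supported in $I_3\times B_1$. Minkowski's inequality gives $\|\phi\|_{L^2(I_3\times B_1)}\le C\|g\|_{L^2}$. Let $\hat g$ be the Fourier transform of $g$ in its first variable. Up to a constant, the spatial Fourier transform of $\phi(t)$ is $|k|^{-2}\sum_\pm e^{\pm i|k|t}\hat g(\pm|k|,\mp k/|k|)$. Hence Plancherel's theorem gives $\|\nabla\phi(t)\|_{L^2(\R^3)}\le C\|g\|_{L^2}$.

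Test $\square E=-4\pi(\nabla\rho+\partial_tJ)$ with $\kappa\phi\,\nu$. The core contributes zero because $\int\partial_ug\,du=0$, and we obtain
\[
\iint\nu\cdot E\,\big(2\nabla\kappa\cdot\nabla\phi+\phi\triangle\kappa\big)=-4\pi\int_{S^2}\!\int\frac{\nu\cdot(v-\theta)}{1-\theta\cdot v}\,\partial_ug\,du\,d\theta=4\pi\int_{S^2}\!\int g\ \nu\cdot Y_\theta'\,du\,d\theta .
\]
By duality $\|\nu\cdot Y'\|_{L^2(I_2\times S^2)}$ is bounded by the right-hand side of the claim. Now $Y_\theta'=a-\theta(\theta\cdot a)+O(\eta|a|)$. The quadratic form $\int_{S^2}(\nu\cdot a-(\nu\cdot\theta)(\theta\cdot a))^2d\theta$ is positive definite in $a$. Indeed, if the integrand vanishes identically, then $\theta\perp\nu$ gives $\nu\cdot a=0$, and the remaining $\theta$ give $a=0$. By rotation invariance the lower bound does not depend on $\nu$. For small $\eta$ the claim follows.
\end{proof}

\begin{lemma}[No Net Flux of the Symmetric Field]\label{lem:noflux}
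Let $\varpi:=(1-\chi)^2$. The function $\mathfrak s[\xi](t):=\int G\cdot M(\nabla\varpi)G\,dx$ has a primitive $\mathfrak S$ with
\[
|\mathfrak S(t)|\le\int_{t-3r}^{t+3r}\big(C|a|^2+C_r|\xi|^2+C_r|v|^2\big)\,du .
\]
\end{lemma}

\begin{proof}
First let $\xi\in H^2$ have compact support, with $|\xi|\le\eta$ and $|v|\le1/2$. Put $\mathfrak b(U)=\iint U\cdot M(\nabla\varpi)U$. For $U=G^-,G^+,D$, identity (\ref{eq:poynting}) shows that $\mathfrak b(U)$ is the increase of $\int\varpi|U|^2dx$ from $t=-\infty$ to $t=+\infty$. For large $|t|$ these fields are supported where $\varpi=1$. At early times $G^-=0$ and $G^+=-2D$, and at late times $G^+=0$ and $G^-=2D$. The norm $\|D(t)\|_{L^2}$ is constant. Hence $\mathfrak b(G^-)=-\mathfrak b(G^+)$ and $\mathfrak b(D)=0$. The parallelogram identity for $G^\pm=G\mp D$ now gives $\int\mathfrak s[\xi]\,dt=\mathfrak b(G)=0$.

In general let $\vartheta_T$ be a cutoff which is $1$ for $t\le T+2r$ and $0$ for $t\ge T+3r$, with derivatives bounded by $C_r$. For small $\eta$ the trajectory $\vartheta_T\xi$ has speed at most $1/2$. Define
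\[
\mathfrak S(T):=-\int_T^\infty\mathfrak s[\vartheta_T\xi](t)\,dt .
\]
The value $\mathfrak s[\xi](t)$ depends only on $\xi$ restricted to $[t-2r,t+2r]$. To check $\mathfrak S'=\mathfrak s[\xi]$ on a bounded interval we may therefore assume that $\xi$ vanishes in the far past. Then the first part gives $\mathfrak S(T)=\int_{-\infty}^T\mathfrak s[\vartheta_T\xi]=\int_{-\infty}^T\mathfrak s[\xi]$. The bound follows from $|\mathfrak s|\le Cr^{-1}\int_{r/2\le|x|\le r}|G|^2dx$ and Lemma \ref{lem:LW}(i). The coefficient of $|a|^2$ is $Cr^{-1}r^3r^{-2}=C$.
\end{proof}

\section{Proofs}

\subsection{A Weighted Energy Inequality for Point Charges}

For a configuration we put $\chi_j=\chi(\cdot-x_j)$ and
\[
\Phi:=F-\sum_j\chi_jG_j .
\]
On $B_1(x_j)$ we have $\Phi=H_j+(1-\chi_j)G_j$, and outside the balls $B_r(x_j)$ we have $\Phi=F$. The point sources cancel, so that
\begin{equation}\label{eq:Phi}
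\cM\Phi=-\sum_jM(\nabla\chi_j)G_j .
\end{equation}
By Lemma \ref{lem:LW}, the integral over $I_1$ of either of the two functions $\cE$ and $\|\Phi\|_{L^2}^2+|\xi|^2+|v|^2+|a|^2$ is bounded by $C_r$ times the integral over $I_4$ of the other.

Let $\sigma=0$, or $\sigma(x)=\jb{x-x_0}$ for some point $x_0\in\R^3$. With $n=\nabla\sigma$ define the matrix $P=P(x)$ by
\[
P(E,B):=\big(B-n\wedge E,\ \ n\cdot E,\ \ (1-|n|^2)^{1/2}E\big).
\]
Then $P^TP=1-M(n)$, so $|PF|^2$ is the energy density on the surfaces $t=\sigma(x)+\text{const}$, up to a constant factor. In the second case $(1-|n|^2)^{1/2}=1/\sigma$. Hence $P$ has a left inverse of norm at most $C\sigma$, while all derivatives of $P$ are $O(1/\sigma)$. With $P_j=P(x_j)$ it follows in both cases that on $B_1(x_j)$
\begin{equation}\label{eq:P}
P(x)=\Gamma_j(x)P_j\quad\text{with}\quad\|\Gamma_j\|_{C^2}\le C,\qquad\text{and}\qquad|P_jU|\le C|P(x)U|\quad\text{for }U\in\R^6 .
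\end{equation}

Let $\Lambda(u)=(1+e^u)^{-1}$ and $\lambda=-\Lambda'$. Then $\lambda\le\Lambda\le\min(1,e^{-u})$, the function $\lambda$ is comparable to $e^{-|u|}$, and each derivative of $\lambda$ is $O(\lambda)$. For $s\in\R$ and $L\ge1$ we use the weights
\begin{gather*}
Z(t)=\Lambda(t-L)\Lambda(-t-L),\qquad w=Z\,\Lambda(t-\sigma-s),\qquad m=Z\,\lambda(t-\sigma-s),\\
m_j(t)=m(t,x_j),\qquad\bar\ell(t)=\lambda(t+L)+\lambda(t-L)\sup_x\Lambda(t-\sigma(x)-s).
\end{gather*}
The following inequality does not use the equations of motion.

\begin{theorem}[Weighted Energy Inequality]\label{thm:energy}
There are absolute constants $r,\eta,c,C>0$ such that for every configuration
\[
-\sum_j\int w(t,q_j)\,v_j\cdot\Lor_j[H_j]\,dt\ \ge\ c\iint m|P\Phi|^2+\sum_j\int m_j\big(c|a_j|^2-C|\xi_j|^2-C|v_j|^2\big)dt-C\int\bar\ell\,\cE\,dt .
\]
\end{theorem}

\begin{proof}
Denote the left-hand side by $\mathcal W$. All weights decay exponentially in $|t|$, so by $\cE^*<\infty$ and Lemma \ref{lem:trace}(i) all sums and integrals below converge absolutely. We have
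\[
Q:=-\partial_tw-M(\nabla w)=mP^TP+\ell,\qquad\ell:=-Z'\,\Lambda(t-\sigma-s).
\]
The derivatives of $m$ and $\ell$ of order at most two are $O(m)$ and $O(\bar\ell)$, respectively. Both $m$ and $\bar\ell$ change by bounded factors over bounded distances.

\emph{The identity.} Insert (\ref{eq:Phi}) and $\Phi=H_j+(1-\chi_j)G_j$ into (\ref{eq:poynting}). With $\varpi_j=(1-\chi_j)^2$ this gives
\begin{equation}\label{eq:identity}
8\pi\mathcal W=\iint\Phi\cdot Q\Phi+\sum_j(2X_j-S_j),
\end{equation}
where
\[
X_j:=\iint w\,H_j\cdot M(\nabla\chi_j)G_j-4\pi\int w(t,q_j)\,v_j\cdot\Lor_j[H_j]\,dt,\qquad S_j:=\iint w\,G_j\cdot M(\nabla\varpi_j)G_j .
\]
We estimate these terms by
\[
A_j:=\iint_{\R\times B_1(x_j)}m|P\Phi|^2,\qquad b_j:=\int m_j(|\xi_j|^2+|v_j|^2)\,dt,
\]
and by errors $\mathrm{err}_j\ge0$ with $\sum_j\mathrm{err}_j\le C_r\int\bar\ell\,\cE\,dt$.

\emph{The acceleration.} If $\nu$ is a unit vector with $n(x_j)=|n(x_j)|\nu$, then $|\nu\cdot E|\le|P_jF|$. On the annulus of Lemma \ref{lem:larmor} we have $F=\Phi$. Summing that lemma over integer $s$ with the weights $m_j(s)$, and using (\ref{eq:P}), we get
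\begin{equation}\label{eq:acc}
\int m_j|a_j|^2dt\le CA_j .
\end{equation}
Since $|x|^{-2}$ is integrable on $B_1$, Lemma \ref{lem:LW}(i) and $H_j=\Phi-(1-\chi_j)G_j$ then give
\begin{equation}\label{eq:H}
\iint_{\R\times B_1(x_j)}m|P_jH_j|^2\le CA_j+C_rb_j .
\end{equation}

\emph{The mixed term.} Suppose first that $H_j$ is smooth. Testing $\cM G_j=(-4\pi J_j,0)$ with $w\chi_jH_j$ yields
\[
X_j=\iint\chi_jG_j\cdot QH_j=\iint\chi_j\,G_j\cdot mP^T\Gamma_j\,(P_jH_j)+\iint\chi_j\,\ell\,G_j\cdot H_j .
\]
The matrix $P_j$ is constant, so each component of $P_jH_j$ solves the wave equation. We take a partition of unity in time on the unit scale, apply Lemma \ref{lem:overlap} to each piece, and sum by the Cauchy-Schwarz inequality. The first integral is then at most
\[
\Big(Cr\int m_j|a_j|^2dt+C_rb_j\Big)^{1/2}\Big(\iint_{\R\times B_1(x_j)}m|P_jH_j|^2\Big)^{1/2}.
\]
In the same way the second is at most
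\[
C_r\int\bar\ell\,\big(\|H_j\|^2_{L^2(B_1(x_j))}+|\xi_j|^2+|v_j|^2+|a_j|^2\big)\,dt,
\]
which is an error term. By its definition and Lemma \ref{lem:trace}(i), $X_j$ is continuous under mollification of $H_j$. The resulting bound on $X_j$ therefore holds without the smoothness assumption. With (\ref{eq:acc}), (\ref{eq:H}) and Young's inequality we conclude
\[
|X_j|\le Cr^{1/2}A_j+C_rb_j+\mathrm{err}_j .
\]

\emph{The self term.} On $B_r(x_j)$ we have $|w(t,x)-w(t,x_j)|\le Crm_j$ and $|\nabla\varpi_j|\le C/r$. By Lemma \ref{lem:LW}(i), replacing $w$ by $w(t,x_j)$ changes $S_j$ by at most $Cr\int m_j|a_j|^2dt+C_rb_j$. What remains is
\[
\int w(t,x_j)\,\mathfrak s[\xi_j]\,dt=\int(m+\ell)(t,x_j)\,\mathfrak S\,dt .
\]
In Lemma \ref{lem:noflux} the integration interval has length $6r$. Together with (\ref{eq:acc}) this gives
\[
|S_j|\le CrA_j+C_rb_j+\mathrm{err}_j .
\]

Finally, $\sum_jA_j\le\iint m|P\Phi|^2$. We fix $r$ so small that the terms containing $A_j$ cost at most one half of this integral in (\ref{eq:identity}), and then we fix $\eta$. One more use of (\ref{eq:acc}) gives the claim.
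\end{proof}

From here on $r$ and $\eta$ are fixed. Constants $c,C$ may depend on $\omega$ but not on $\eps$.

\subsection{Complete Absorption}

We write $\mathfrak e_j:=\gamma_j-1+\frac12\omega^2|\xi_j|^2$. This is comparable to $|\xi_j|^2+|v_j|^2$, and $\dot{\mathfrak e}_j=v_j\cdot(\dot p_j+\omega^2\xi_j)$.

\begin{lemma}[Energy on Hyperboloids]\label{lem:flux}
Let $\sigma(x)=\jb{x-x_0}$. In any medium every Dirac solution fulfills
\[
\iint\lambda(t-\sigma)|P\Phi|^2+\sum_j\int\lambda(t-\sigma(x_j))\big(|\xi_j|^2+|v_j|^2+|a_j|^2\big)dt\le C_\eps\Big(\cE^*+\int|v||f|\,dt\Big).
\]
\end{lemma}

\begin{proof}
Take $s=0$, test (\ref{eq:D}) with $w(t,q_j)v_j$, and sum over $j$. The mechanical terms give
\[
\sum_j\int w(t,q_j)\,\dot{\mathfrak e}_j\,dt=\sum_j\int\big(m(1-n\cdot v_j)+\ell\big)(t,q_j)\,\mathfrak e_j\,dt\ge c\sum_jb_j-C\int\bar\ell\,\cE\,dt .
\]
The field terms are $\eps$ times the left-hand side of Theorem \ref{thm:energy}. Their negative part $-C\eps\sum_jb_j$ is absorbed if $\eps_0$ is small. Now use $\int\bar\ell\,\cE\,dt\le C\cE^*$ and let $L\to\infty$.
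\end{proof}

Lemma \ref{lem:flux} does not by itself exclude outgoing radiation, because $P$ degenerates on it. For that we use the equations of motion a second time. Let $\sigma(x)=\jb x$. For $\psi\in C_c^\infty(\R)$ and a function $U$ on $\R^4$ put
\[
U_\psi(x):=\int\psi(t-\jb x)\,U(t,x)\,dt .
\]

\begin{lemma}[Extinction]\label{lem:extinction}
In an opaque medium every Dirac solution fulfills
\[
\int\frac{|\Phi_\psi(x)|^2}{d(|x|)^3}\,dx<\infty\qquad\text{for all }\psi\in C_c^\infty(\R).
\]
\end{lemma}

\begin{proof}
In this proof $\Phi=(E,B)$, and constants may depend on $\psi$, $\eps$ and the solution. Let $I^j$ be an interval with center $\jb{x_j}$ and a sufficiently large length independent of $j$. By Lemma \ref{lem:flux},
\begin{equation}\label{eq:good}
P\Phi_\psi\in L^2(\R^3),\qquad\jb x^{-1}\Phi_\psi\in L^2(\R^3),\qquad\sum_j\|\xi_j\|_{H^2(I^j)}^2<\infty .
\end{equation}

\emph{Step 1: the gradient.} The functions $g_1:=\partial_tB+\nabla\wedge E$ and $g_2:=\nabla\cdot E$ are bounded by $\sum_j|\nabla\chi_j||G_j|$. So $(g_1)_\psi,(g_2)_\psi\in L^2$ by Lemma \ref{lem:LW}(i) and (\ref{eq:good}). Integration by parts in $t$ gives
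\[
\nabla\wedge E_\psi=(B-n\wedge E)_{\psi'}+(g_1)_\psi,\qquad\nabla\cdot E_\psi=-(n\cdot E)_{\psi'}+(g_2)_\psi .
\]
Both lie in $L^2$ by (\ref{eq:good}). Apply the identity $\|\nabla U\|^2=\|\nabla\wedge U\|^2+\|\nabla\cdot U\|^2$ to $U=\kappa(\cdot/R)E_\psi$. The gradient of the cutoff is $O(1/\jb x)$ uniformly in $R\ge1$. Letting $R\to\infty$ we get $\nabla E_\psi\in L^2(\R^3)$ for every $\psi$.

\emph{Step 2: the values at the sites.} On $B_{r/2}(x_j)$ we have $\Phi=H_j$, so $\square E=0$ there. This gives
\[
\triangle E_\psi=(1-|n|^2)E_{\psi''}-2(n\cdot\nabla)E_{\psi'}-(\nabla\cdot n)E_{\psi'}\qquad\text{on }B_{r/2}(x_j).
\]
The right-hand side lies in $L^2(\R^3)$ by Step 1 and (\ref{eq:good}). Let $\bar E_j$ be the mean of $E_\psi$ over $B_{r/2}(x_j)$. Interior $H^2$ regularity and Sobolev's inequality show that $E_\psi$ is continuous near $x_j$ and that $\sum_j|E_\psi(x_j)-\bar E_j|^2<\infty$.

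Using the same equation twice, we see that $E_\psi$ converges in $H^2$ near $x_j$ when $H_j$ is mollified. Hence $E_\psi(x_j)$ equals $\int h\,E(t,x_j)\,dt$ in the sense of (\ref{eq:trace}), where $h(t)=\psi(t-\jb{x_j})$. The norms $\|H_j\|_{L^2(I^j\times B_1(x_j))}$ are bounded uniformly in $j$ because $\cE^*<\infty$. We use Lemma \ref{lem:trace}(ii) for the electric field, Lemma \ref{lem:trace}(i) for the magnetic force, and then (\ref{eq:D}):
\[
|E_\psi(x_j)|\le\Big|\int h\,\Lor_j[H_j]\,dt\Big|+C\|\xi_j\|_{H^2(I^j)}\le C\|\xi_j\|_{H^2(I^j)}+C\|f_j\|_{L^2}.
\]
Therefore $\sum_j|\bar E_j|^2<\infty$.

\emph{Step 3: Poincar\'e's inequality.} Choose a maximal family of disjoint balls $B_{d_i}(z_i)$ with $d_i=d(|z_i|)$. Each contains a site $x_{j(i)}$, and these sites are distinct. By the Lipschitz condition the balls $B^i:=B_{3d_i}(z_i)$ cover $\R^3$ with bounded overlap, and $d(|x|)$ is comparable to $d_i$ on $B^i$. Let $E^i$ be the mean of $E_\psi$ over $B^i$. The scale invariant inequality $\|E_\psi-E^i\|_{L^6(B^i)}\le C\|\nabla E_\psi\|_{L^2(B^i)}$ gives $|E^i-\bar E_{j(i)}|\le C\|\nabla E_\psi\|_{L^2(B^i)}$. Since $d_i\ge1$, it follows that
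\[
d_i^{-3}\int_{B^i}|E_\psi|^2dx\le C|\bar E_{j(i)}|^2+C\|\nabla E_\psi\|^2_{L^2(B^i)} .
\]
Summing over $i$ proves the claim for $E_\psi$. For $B_\psi$ use $B_\psi-n\wedge E_\psi\in L^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:absorption} (Complete Absorption)}]
By time reversal it suffices to treat the advanced fields. Put
\[
\Delta_R:=F-\sum_{|x_j|\le R}G_j^+ .
\]
Let $\varphi\in C_c^\infty(\R^4;\R^6)$, and let $g$ be the retarded solution of $\square g=\varphi$. Then $g$ is supported in a region $|t-\jb x|\le C_\varphi$, and $g$ and all its derivatives are $O(1/\jb x)$. By (\ref{eq:G}) we have $\jb{G_j^+,\varphi}=\jb{\square G_j,g}$.

Let $\mathcal A_R=\{x:||x|-R|\le2\}$. There is a cutoff $\zeta_R(x)$ which is $1$ inside and $0$ outside this shell, equals $1$ on $B_1(x_j)$ if $|x_j|\le R$, equals $0$ on $B_1(x_j)$ if $|x_j|>R$, and has derivatives bounded uniformly in $R$. To obtain it, add the balls $B_{3/2}(x_j)$ to $B_R$ or remove them from it accordingly, and mollify the indicator function. For large $R$ the test function $\zeta_Rg$ satisfies
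\[
\square(\zeta_Rg)=\varphi-g_R,\qquad g_R:=2\nabla\zeta_R\cdot\nabla g+g\triangle\zeta_R .
\]
We pair this with $F$. Since $F=\Phi$ on the support of $g_R$, we get
\begin{equation}\label{eq:boundary}
\jb{\Delta_R,\varphi}=\iint\Phi\cdot g_R .
\end{equation}

The support of $g_R$ has volume $O(R^2)$ and lies in a time interval of bounded length, and $|g_R|+|\partial_tg_R|\le C_\varphi/R$. Given $0<\beta<1$, take finitely many nonnegative $\psi_i\in C_c^\infty(u_i-\beta,u_i+\beta)$ which sum to one on $[-C_\varphi-2,C_\varphi+2]$. Replacing $g_R$ by $\sum_i\psi_i(t-\jb x)\,g_R(u_i+\jb x,x)$ in (\ref{eq:boundary}) and using the Cauchy-Schwarz inequality, we find
\begin{equation}\label{eq:shell}
|\jb{\Delta_R,\varphi}|\le C_\varphi\beta\sqrt{\cE^*}+C_\varphi\sum_i\|\Phi_{\psi_i}\|_{L^2(\mathcal A_R)} .
\end{equation}
If $d$ is constant, Lemma \ref{lem:extinction} says that $\Phi_{\psi_i}\in L^2$. The last sum then tends to zero, and as $\beta$ is arbitrary, $\Delta_R\to0$. In general the lemma gives $\int_0^\infty\|\Phi_{\psi_i}\|^2_{L^2(\mathcal A_R)}\,d\cO(R)<\infty$. The mean of the last sum over $[0,L]$ with respect to $d\cO$ is then $O(\cO(L)^{-1/2})$. Bounded values of $R$ do not affect the limit of such means. Hence
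\[
F-\sum_jc_j(L)G_j^+=\frac1{\cO(L)}\int_0^L\Delta_R\,d\cO(R)\longrightarrow0 .
\]

It remains to consider the forces. For $\varphi$ supported in a fixed compact set, the energy estimate for the wave equation and the embedding $L^{6/5}\subset\dot H^{-1}$ give $\sup_t\|g(t)\|_{H^1}\le C\|\varphi\|_{L^2}$. By (\ref{eq:boundary}), $\Delta_R$ is bounded in $L^2$ on that set for large $R$. So for fixed $j$ the fields
\[
F-G_j^+-\sum_{k\neq j,\ |x_k|\le R}G_k^+,
\]
which are free on $\R\times B_2(x_j)$, are bounded there in $L^2_{loc}$ uniformly in $R\ge0$. Their means, or the fields themselves if $d$ is constant, thus tend to zero weakly in $L^2_{loc}$. By Lemma \ref{lem:trace}(i) the corresponding forces tend to zero as distributions.
\end{proof}

\subsection{Existence of Global Solutions}

We first let finitely many atoms move during a finite time interval. We use the following consequence of Leray-Schauder degree theory \cite{Deimling}. Let $\Omega$ be a bounded open neighborhood of zero in a Banach space, and let $(\mu,z)\mapsto\mathcal T_\mu(z)$ be continuous and compact on $[0,1]\times\overline\Omega$, without fixed points on $\partial\Omega$. If $\mathcal T_0$ is linear, then $\mathcal T_1$ has a fixed point in $\Omega$.

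Put $\tau:=2\eps/3$ and
\[
\cN[\xi]_j:=\dot p_j+\omega^2\xi_j-\eps\Lor_j[D_j]-\eps\sum_{k\neq j}\Lor_j[G_k^-],\qquad\cL\xi:=\ddot\xi+\omega^2\xi-\tau\dddot\xi ,
\]
with $\Lor_j[D_j]$ given by (\ref{eq:dirac}). In $\mu\cN+(1-\mu)\cL$ the coefficient of $\dddot\xi_j$ is the invertible matrix
\begin{equation}\label{eq:coefficient}
-\tau\big(1-\mu+\mu\gamma_j^2(1+\gamma_j^2v_jv_j^T)\big).
\end{equation}
In this subsection $w=\Lambda(t-s)$ and $m=\lambda(t-s)$.

\begin{lemma}[Work Done against the Field]\label{lem:finite}
Consider finitely many admissible trajectories which vanish for $t\le T_0$, are constant for $t\ge T$, and are $C^2$ on $[T_0,T]$ with a bounded, piecewise continuous third derivative. Let $\Psi_{in}$ be a continuous free field of finite energy and $F=\Psi_{in}+\sum_kG_k^-$. Then
\[
-\sum_j\int_{T_0}^Tw\,v_j\cdot\Lor_j[H_j]\,dt\ge\int m\big(c\|\Phi\|_{L^2}^2+c|a|^2-C|\xi|^2-C|v|^2\big)dt-C\|\Psi_{in}(0)\|_{L^2}^2 .
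\]
Here $H_j=\Psi_{in}+\sum_{k\neq j}G_k^-+D_j$, and the force may be evaluated point-wise by means of (\ref{eq:dirac}).
\end{lemma}

\begin{proof}
By Lemma \ref{lem:LW} this is a configuration, and $\cE=\|\Psi_{in}(0)\|_{L^2}^2$ for $t<T_0$. Apply Theorem \ref{thm:energy} with $\sigma=0$ and let $L\to\infty$. The contribution of the second term of $\bar\ell$ vanishes in the limit, which gives the inequality. Since $v_j(T_0)=v_j(T)=0$, the function $wv_j$ is an $H^1$ limit of functions supported in $(T_0,T)$. For those, Lemmas \ref{lem:D} and \ref{lem:trace}(iii) allow point-wise evaluation, and the point-wise force is bounded on $(T_0,T)$.
\end{proof}

The counterpart for $\cL$ is elementary. If $v(T)=0$ and $\xi$ is constant after $T$, then $w\ge m=-\dot w$ gives
\begin{equation}\label{eq:linear}
\int_{T_0}^Tw\,v\cdot\cL\xi\,dt\ge c\int_{T_0}^\infty m\big(|\xi|^2+|v|^2+\eps|a|^2\big)dt-C\big(|\xi|^2+|v|^2+\eps|v||a|\big)(T_0).
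\end{equation}
Indeed, up to a boundary term, $-\tau\int w\,v\cdot\dot a\,dt=\tau\int(w|a|^2-m\,v\cdot a)\,dt\ge\frac\tau2\int m(|a|^2-|v|^2)\,dt$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:forced} (Response to an External Force)}]
\emph{Step 1: finite systems.} Take $N$ of the atoms and $T>2$. Consider the Banach space of all $\xi\in C^2([-T,T];\R^{3N})$ with $\xi(-T)=v(-T)=v(T)=0$, extended to $\R$ by constants. Let $\Omega$ be defined by
\[
\sup_s\|\xi\|_{H^2(s,s+1)}<\eta_1,\qquad\|\xi\|_{C^2([-T,T])}<K_0,
\]
where $\eta_1$ is so small that $\overline\Omega$ consists of admissible trajectories. We study
\begin{equation}\label{eq:homotopy}
\mu\,\cN[\xi]+(1-\mu)\,\cL\xi=\mu f\quad\text{on }(-T,T),\qquad0\le\mu\le1 .
\end{equation}
Solve for $\dddot\xi$ by (\ref{eq:coefficient}) and integrate three times, using the three boundary conditions. This writes (\ref{eq:homotopy}) as $\xi=\mathcal T_\mu(\xi)$, with $\mathcal T_0$ linear. The expression for $\dddot\xi$ contains only positions, velocities and accelerations, at the present and at retarded times. It is bounded on $[0,1]\times\overline\Omega$. It is continuous in $t$ except at the finitely many instants at which a retarded time equals $-T$. By dominated convergence it depends continuously on $(\mu,\xi)$ in $L^1$. Hence $\mathcal T$ is continuous and compact.

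Let $\xi\in\overline\Omega$ solve (\ref{eq:homotopy}), and put
\[
V^2:=\sup_s\int_s^{s+1}\big(|\xi|^2+|v|^2+\eps|a|^2\big)\,dt .
\]
Multiply (\ref{eq:homotopy}) by $wv$ and integrate. For $\cN$ use $\int w\,\dot{\mathfrak e}_j=\int m\,\mathfrak e_j$ and Lemma \ref{lem:finite} with $\Psi_{in}=0$. For $\cL$ use (\ref{eq:linear}). For small $\eps_0$ we obtain
\begin{equation}\label{eq:apriori}
\int m\big(|\xi|^2+|v|^2+\eps|a|^2+\mu\eps\|\Phi\|_{L^2}^2\big)\,dt\le C\int_0^1w|v||f|\,dt\le C\min(1,e^s)\,V\delta .
\end{equation}
Taking the supremum over $s$ gives $V\le C\delta$. So for small $\delta_0$, independent of $N$ and $T$, the first inequality defining $\Omega$ is strict. The expression for $\dddot\xi$ is at most quadratic in the accelerations, so its $L^1$ norm has a bound independent of $K_0$. For large $K_0=K_0(N,T)$ the second inequality is strict as well. Thus (\ref{eq:homotopy}) has a solution for $\mu=1$, and it obeys (\ref{eq:apriori}).

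\emph{Step 2: the limit.} In this step constants may depend on $\eps$ and $f$, but not on $N$, $T$ or $j$. By (\ref{eq:apriori}), $\|\xi_j\|_{H^2(s,s+1)}\le C\min(1,e^{s/2})$. Since the sites are separated, $\sum_ke^{-|x-x_k|/2}\le C$. Lemma \ref{lem:LW}(i) therefore bounds the $L^2(s,s+1)$ norm of the retarded force by $Ce^{s/2}$. The equation then gives $\|\dddot\xi_j\|_{L^1(s,s+1)}\le Ce^{s/2}$ for unit intervals in $[-T,T]$, and hence $|a_j(t)|\le Ce^{t/2}$. Consequently
\begin{equation}\label{eq:tail}
|G_k^-(t,x)|\le Ce^{(t-|x-x_k|)/2}\qquad\text{for }|x-x_k|\ge1,
\end{equation}
and $\dddot\xi_j$ is bounded on bounded time intervals.

Let $T\to\infty$, and let the finite sets exhaust the medium. Along a subsequence every $\xi_j$ converges in $C^2_{loc}$. By (\ref{eq:tail}) the fields converge to $F=\sum_kG_k^-$, locally uniformly away from the charges and in the sense of distributions. The limit solves (\ref{eq:LD}) point-wise, and the energy bound follows from (\ref{eq:apriori}) by Fatou's lemma.

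Finally, suppose that for $t\le t_1$ the derivatives of $\xi_k$ up to order $i+2$ are $O(e^{t/2})$, uniformly in $k$. Then (\ref{eq:tail}) holds for the derivatives of $G_k^-$ up to order $i$, and (\ref{eq:LD}) gives the assumption for $i+1$. So all $\xi_j$ are smooth, and by (\ref{eq:planewave}) so are the $H_j$ on $\R\times B_1(x_j)$. We have thus found a smooth Dirac solution. The last claim follows from Theorem \ref{thm:absorption}.
\end{proof}

For Cauchy data at $t=0$ we have to use retarded fields for $t>0$ and advanced fields for $t<0$. The two halves must be joined without creating a singular force at $t=0$. This fixes two more constants per atom, which have to be estimated along with the energy.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cauchy} (Global Existence for Newtonian Cauchy Data)}]\mbox{}

\emph{Step 1: finite systems.} Take $N$ atoms and $T>2$, and fix an even $\vartheta\in C_c^\infty(-1,1)$ which is $1$ on $[-\frac12,\frac12]$. The unknowns are $\xi\in C^2([-T,T];\R^{3N})$ and $\beta\in\R^{3N}$. Put $\alpha:=\ddot\xi(0)$ and
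\[
y(t):=\vartheta(t)\big(\xi(0)+v(0)t+\tfrac12\alpha t^2+\tfrac16\beta t^3\big).
\]
Let $\xi^>$ be $y$ for $t\le0$ and $\xi$ for $t\ge0$. Let $\xi^<$ be $\xi$ for $t\le0$ and $y$ for $t\ge0$. Both are $C^2$ across $t=0$, and we continue them by constants beyond $\pm T$. Define
\begin{equation}\label{eq:glued}
F:=\Psi+\sum_kG[y_k]+\sum_k\big(G^-[\xi^>_k]-G^-[y_k]\big)+\sum_k\big(G^+[\xi_k^<]-G^+[y_k]\big).
\end{equation}
This field has the sources of $\xi$, and the construction is symmetric under time reversal. Moreover,
\begin{equation}\label{eq:support}
\text{every term with index $k$ in (\ref{eq:glued}) vanishes for }|x-x_k|\ge|t|+2 .
\end{equation}
For $t>0$ the last sum is zero, and
\[
F=\Psi_{in}+\sum_kG^-[\xi_k^>],\qquad\Psi_{in}:=\Psi-\sum_kD[y_k].
\]
So for $t>0$ equation (\ref{eq:D}) is the case $\mu=1$ of
\begin{equation}\label{eq:homotopy2}
\mu\big(\cN[\xi^>]-\eps\Lor[\Psi_{in}]\big)+(1-\mu)\big(\cL\xi+\tau\dddot y\big)=0\quad\text{on }(0,T).
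\end{equation}
On $(-T,0)$ we impose the time reverse of (\ref{eq:homotopy2}). We also require
\[
\xi(0)=\mu\xi^0,\qquad v(0)=\mu v^0,\qquad v(T)=v(-T)=0 .
\]
This is a fixed point problem for $\mathcal T_\mu(\xi,\beta)=(\tilde\xi,\ \beta+v(-T))$. Here the third derivative of $\tilde\xi$ is the expression for $\dddot\xi$ given by the equations, and the values of $\tilde\xi$ and its first two derivatives at zero are $\mu\xi^0$, $\mu v^0$ and $\alpha+v(T)$. Let $\Omega$ be defined by
\[
\sup_{-T\le s\le T-1}\|\xi\|_{H^2(s,s+1)}+|\alpha|+|\beta|<\eta_1,\qquad\|\xi\|_{C^2}<K_0 .
\]
As before, $\mathcal T$ is continuous and compact, and $\mathcal T_0$ is linear. Consider a fixed point in $\overline\Omega$. Define $V$ as in the previous proof, and put $W:=\delta+|\alpha|+|\beta|$. Then $y$ and each of its derivatives are $O(W)$ in $\ell^2$.

\emph{Step 2: the energy.} The fields $D[y_k](0)$ have disjoint supports in the balls $B_2(x_k)$, so (\ref{eq:planewave}) gives $\|\Psi_{in}(0)\|_{L^2}\le CW$. We apply Lemma \ref{lem:finite} to $\xi^>$ with $T_0=-1$. For $-1<t<0$ the field $H_j$ of that lemma equals $\Psi$ near the $j$th world line, by (\ref{eq:support}) and because the terms $D[y_j]$ cancel. Sobolev's inequality gives
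\[
\sum_j\sup_{B_1(x_j)}|\Psi(t)|^2\le C\delta^2 .
\]
Hence the interval $(-1,0)$ contributes $O(W^2)$ to the work and to the negative terms in Lemma \ref{lem:finite}. Now multiply (\ref{eq:homotopy2}) by $wv$ and integrate over $(0,T)$, using (\ref{eq:linear}) with $T_0=0$. For $s\ge0$ we get
\begin{equation}\label{eq:apriori2}
\int_0^\infty m\big(|\xi|^2+|v|^2+\eps|a|^2\big)dt+\mu\eps\int m\|\Phi\|_{L^2}^2dt\le C\delta^2+C\eps(W^2+WV),
\end{equation}
where $\Phi$ belongs to the configuration of $\xi^>$. Together with the time reversed estimate, this gives for small $\eps_0$
\begin{equation}\label{eq:V}
V^2\le C\delta^2+C\eps W^2 .
\end{equation}

\emph{Step 3: the constants $\alpha$ and $\beta$.} Put $z:=\ddot\xi-\ddot y$, so that $z(0)=0$. By (\ref{eq:support}) different atoms do not interact on $(0,\frac12)$, and (\ref{eq:homotopy2}) reads there
\begin{equation}\label{eq:z}
z-\tau\dot z+\alpha+\beta t+\omega^2\xi=\mu\eps\Lor[\Psi]+\mu g .
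\end{equation}
For each atom,
\[
g=(a-\dot p)+\tau\frac d{dt}(\gamma\dot p-a)-\tau\gamma^2\big(|\dot p|^2-(v\cdot\dot p)^2\big)v+\big(\tau\dddot y-\eps\Lor[D[y]]\big).
\]
We integrate (\ref{eq:z}) over $t>0$ against $\phi(t)=\tau^{-1}e^{-t/\tau}\vartheta(2t)$ and estimate each term in $\ell^2$. Note that $\|a\|_{L^2(0,1)}\le\eps^{-1/2}V$ and $e^{-1/(4\tau)}\le C\tau^3$.

Since $z(0)=0$, we have
\[
\int\phi\,(z-\tau\dot z)\,dt=2\int e^{-t/\tau}\vartheta'(2t)\,z\,dt=O\big(\tau^2(V+W)\big).
\]
Next, $\int\phi\,(\alpha+\beta t)\,dt=\alpha+\tau\beta+O(\tau^2W)$. From $|\xi(t)|\le\delta+t^{3/2}\|a\|_{L^2(0,1)}$ we get $\int\phi\,\xi\,dt=O(\delta+\tau V)$. The term with $\Psi$ is $O(\delta)$.

All terms of $g$ are at least quadratic. Indeed, $a-\dot p$ and $\gamma\dot p-a$ are $O(|v|^2|a|)$ for each atom. We integrate the second term by parts, which produces the boundary term $O(|v(0)|^2|\alpha|)$. The third term is $O(|v||a|^2)$. For the last term we use (\ref{eq:planewave}) and $\frac1{4\pi}\int_{S^2}(1-\theta\theta^T)\,d\theta=\frac23$. They show that $\tau\dddot y$ is the linear part of $\eps\Lor[D[y]]$, and that the remainder is $O(\eta_1W)$. Altogether $|\int\phi\,g\,dt|\le C_\eps\eta_1(V+W)$.

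Time reversal changes the sign of $\beta$ and keeps $\alpha$. Hence
\[
|\alpha\pm\tau\beta|\le C\delta+C\tau V+C\tau^2W+C_\eps\eta_1(V+W).
\]
We divide by $\tau$, choose $\eps_0$ small, and then choose $\eta_1$ small depending on $\eps$. This gives
\[
W\le C_\eps\delta+CV
\]
with $C$ independent of $\eps$. Inserting this into (\ref{eq:V}) and decreasing $\eps_0$ once more, we obtain $V+W\le C_\eps\delta$.

\emph{Step 4: the limit.} For small $\delta_0$ and large $K_0$ there is, as before, no fixed point on $\partial\Omega$. So there is a solution for $\mu=1$. Let $T\to\infty$, and let the finite sets exhaust the medium. By (\ref{eq:support}) only finitely many atoms act on a given one during a bounded time. The equation first bounds each $\dddot\xi_j$ in $L^1_{loc}$, hence each $a_j$ in $L^\infty_{loc}$, and then each $\dddot\xi_j$ in $L^\infty_{loc}$, uniformly in $N$ and $T$. Along a subsequence all $\beta_j$ converge, and all $\xi_j$ converge in $C^2_{loc}$.

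For the limit the sums in (\ref{eq:glued}) are locally finite. The field solves the Maxwell equations, (i) holds, and (ii) is (\ref{eq:support}). The bound $\cE^*\le C_\eps\delta^2$ follows from (\ref{eq:apriori2}), its time reverse and Fatou's lemma. The world lines are $C^3$ for $t\neq0$, with one-sided limits of $\dddot\xi_j$ at zero, and (\ref{eq:D}) holds point-wise for $t\neq0$.

It remains to exclude a force concentrated at $t=0$. The sources add up so that $G[\xi_j]=G[\xi_j^>]+G[\xi_j^<]-G[y_j]$. Hence, near the point $(0,q_j(0))$,
\[
H_j=\Psi+D[\xi_j^>]-D[\xi_j^<].
\]
This is bounded by Lemma \ref{lem:D}. By Lemma \ref{lem:trace}(iii), equation (\ref{eq:D}) holds on $\R$ in the sense of distributions. The last claim follows from Theorem \ref{thm:absorption}.
\end{proof}

\subsection{Determining Data and Transparent Media}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:data} (Data that Determine a Solution)}]
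(i) Let $\Psi(0)$ range over the pairs of divergence-free $C_c^\infty$ vector fields which have small $H^2$ norm and are supported outside the balls $B_3(x_j)$. By Theorem \ref{thm:cauchy}(ii) different choices give different fields $F$. By (\ref{eq:main}) they give different world lines.

(ii) By (\ref{eq:main}) the field $F-G_j^-$ on $(-\infty,t_0+8)\times B_1(x_j)$ is determined by the world lines before $t_0$. It equals $H_j-D_j$ and is therefore smooth. With this field given, (\ref{eq:LD}) is a regular ordinary differential equation of third order for $\xi_j$, by (\ref{eq:coefficient}). Its initial values at $t_0$ agree for the two solutions. So the world lines agree up to $t_0+8$, and by iteration for all times. The fields then agree by (\ref{eq:main}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:transparent} (Transparent Media)}]
Fix a test function $\varphi_0$ and let $\varphi$ be its translate by $x_0\in\R^3$. Let $g=(g_E,g_B)$ be the retarded solution of $\square g=\varphi$. By (\ref{eq:G}),
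\[
\jb{G_j^+,\varphi}=4\pi\int\Big(\nabla\cdot g_E(t,q_j)-\nabla\cdot g_E(t,x_j)+v_j\cdot(\partial_tg_E+\nabla\wedge g_B)(t,q_j)\Big)dt .
\]
The integrand is $O\big((|\xi_j|+|v_j|)/\jb{x_j-x_0}\big)$ and vanishes unless $|t-\jb{x_j-x_0}|\le C_{\varphi_0}$. The Cauchy-Schwarz inequality, Lemma \ref{lem:flux} and time reversal give
\begin{equation}\label{eq:absolute}
\sum_j|\jb{G_j^\pm,\varphi}|\le C_{\eps,\varphi_0}\Big(\sum_j\jb{x_j-x_0}^{-2}\Big)^{1/2}\Big(\cE^*+\int|v||f|\,dt\Big)^{1/2}.
\end{equation}
This proves absolute convergence.

The mean of $\sum_j\jb{x_j-x_0}^{-2}$ over $x_0\in B_R$ is at most $C\sum_j(R+|x_j|)^{-2}$, which tends to zero as $R\to\infty$. So we can choose $x_0$ to make this sum as small as we like, and then $x_0$ is far from all sites. Take a nonzero free field $\Psi_0$ with $\|\Psi_0(0)\|_{H^2}\le\delta_0$, and take $\varphi_0$ with $\jb{\Psi_0,\varphi_0}=1$. Apply Theorem \ref{thm:cauchy} with $\xi^0=v^0=0$ and with $\Psi$ the translate of $\Psi_0$ by $x_0$. The bound on $\cE^*$ does not depend on $x_0$. For a suitable $x_0$, Theorem \ref{thm:cauchy}(ii) gives $\jb{F,\varphi}=1$, while the right-hand side of (\ref{eq:absolute}) is less than $1/2$. Hence $F$ differs from all three series.
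\end{proof}

\end{document}
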